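\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\newtheorem{bsp}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\nopagebreak}

\begin{document}
\title{The Cauchy problem for twistor spinors on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
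We extend Lischewski's solution of the smooth Cauchy problem for null parallel spinors to arbitrary twistor spinors, in every dimension at least three and with the Lorentzian metric among the unknowns. A solution of the constraint equations has a development if and only if its conformal curvature satisfies an explicit vanishing condition at each zero of the spinor. There is then a unique maximal globally hyperbolic development. The condition is void for parallel spinors and for real and imaginary Killing spinors. It can fail for real analytic data, and also for data which are conformally flat to infinite order at the zero.
\end{abstract}

\maketitle

\section{Background and main result}

Consider a spacelike hypersurface $\Sigma$, with induced metric $g^\Sigma$ and Weingarten tensor $W$, in a time-oriented Lorentzian spin manifold $(M,g)$ of dimension $n+1\geq 3$. A parallel spinor on $M$ restricts to an imaginary generalized $W$-Killing spinor $\ph$ on $\Sigma$. The Cauchy problem asks whether $(M,g)$ and the parallel spinor can be constructed from $(g^\Sigma,W,\ph)$. Under an algebraic condition on $\ph$, which makes the Dirac current null, this was solved for analytic data in \cite{bll} and for smooth data by Lischewski \cite[Theorem 1]{li}.

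Parallel spinors are the simplest solutions of the conformally invariant \emph{twistor equation}
\begin{equation}\label{tw}
\nabla_X\phi=X\cdot\psi \quad\text{for all } X\in TM,\qquad \psi=-\tfrac1{n+1}D\phi .
\end{equation}
Further solutions are the real and imaginary Killing spinors, for which $\psi=\mu\phi$ with a constant $\mu$, and the twistor spinors of Fefferman spaces, see \cite{bl}. Unlike Killing spinors, twistor spinors may have zeros. In this article we solve the Cauchy problem for \eqref{tw}, zeros included.

We first describe the constraints. Write $(a\wedge b)c=\la a,c\ra b-\la b,c\ra a$. Given $(\Sigma,g^\Sigma,W)$, let $E=\R T\oplus T\Sigma$ carry the metric $g$ for which $T$ is a future unit timelike normal, and the connection $\nabla^E_X=\nabla^\Sigma_X+T\wedge W(X)$. Let $S$ be the spinor bundle of $E$. It consists of one copy ($n$ even) or two copies ($n$ odd) of the spinor bundle of $\Sigma$. We say that $\ph\in\Gamma(S)$ solves the \emph{constraint equations} if there are a smooth $\psi\in\Gamma(S)$ and a smooth bundle map $P:T\Sigma\to E$ such that, for $X,Y\in T\Sigma$,
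\begin{gather}
\nabla^E_X\ph=X\cdot\psi,\qquad \nabla^E_X\psi=\tfrac12P(X)\cdot\ph,\qquad g(P(X),Y)=g(P(Y),X),\label{c1}\\
2(n-1)\tr_{g^\Sigma}P=\mathrm{scal}^\Sigma-\tr(W^2)+(\tr W)^2.\label{c2}
\end{gather}
These equations are necessary. Indeed, a twistor spinor satisfies $\nabla_X\psi=\frac12P(X)\cdot\phi$ with the Schouten tensor $P=\frac1{n-1}(\mathrm{Ric}-\frac{\mathrm{scal}}{2n}g)$, and \eqref{c2} is the contracted Gau{\ss} equation. If $\ph\not\equiv0$ and $\Sigma$ is connected, then $\psi$ and $P$ are determined by $(g^\Sigma,W,\ph)$ and the zeros of $\ph$ are isolated (Lemma \ref{det}). At a zero, the Dirac current $V_\psi\in E$ of $\psi$ is timelike or null. The \emph{conformal curvature} of the data is the pair $\Omega=(\cW,C)$ of $2$-forms on $\Sigma$ given by
\begin{equation}\label{curv}
\cW(X,Y)=R^E(X,Y)+X\wedge P(Y)-Y\wedge P(X),\qquad C=d^{\nabla^E}P .
\end{equation}
For a hypersurface in $M$ these are the restrictions of the Weyl and Cotton tensors.

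A \emph{development} is a smooth globally hyperbolic spin manifold $(M,g)$ with a twistor spinor $\phi$, which contains $\Sigma$ as a spacelike Cauchy hypersurface and induces on it $g^\Sigma$, the spin structure, $W$ and $\ph$. An \emph{embedding} of developments is an open conformal embedding, with a lift to the spin structures, which is the identity over $\Sigma$ and maps one spinor to the other with the usual conformal weight.

\begin{mthm}\label{main}
Let $(\Sigma,g^\Sigma)$ be a connected smooth Riemannian spin manifold of dimension $n\geq2$, let $W$ be a smooth symmetric tensor, and let $\ph\not\equiv0$ be a smooth solution of \eqref{c1}--\eqref{c2}. A development exists if and only if the following holds at every zero $x_0$ of $\ph$.
\begin{enumerate}
\item[(a)] If $V_\psi(x_0)$ is timelike, then $\Omega$ vanishes on a neighborhood of $x_0$.
\item[(b)] If $V_\psi(x_0)$ is null, then for some $c>0$ the curvature $\Omega$ vanishes on
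\[
\cP=\big\{x\ :\ |x|^2<c\,|g(V_\psi(x_0),x)|\big\},
\]
where $x\in T_{x_0}\Sigma$ denotes normal coordinates. This set consists of two balls which touch at $x_0$.
\end{enumerate}
In this case there is a development into which every development embeds, and it is unique up to isomorphism. In particular, this is true whenever $\ph$ has no zeros.
\end{mthm}

For data with $\psi=\mu\ph$ the development can be taken to carry a Killing spinor, and it is explicit (Corollary \ref{kill}). The case $\mu=0$ contains the theorem of \cite{li}, including its gauge condition (Remark \ref{gauge}). Both obstructions occur. Condition (a) fails for some real analytic data (Example \ref{eh}). For pp-wave data on $S^n$ with a rapidly decreasing profile, condition (b) holds exactly when the wave has finite duration (Example \ref{pp}). So the statement of \cite{li} does not carry over to twistor spinors without a condition at the zeros, and Theorem \ref{main} gives the exact one.

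Let us compare this with earlier work. Leistner and Lischewski \cite{ll} extended \cite{li} to parallel null vector fields. It was later noticed that the Killing development of Beig and Chru\'sciel \cite{bc} solves the problem for parallel spinors without hyperbolic PDEs. According to \cite{akm} this goes back to a remark of Chru\'sciel and to work of Seipel; see also \cite{gl,agk}. Hirsch and Zhang \cite[Theorem 6.2]{hz} used the Killing development for imaginary Killing spinors. Shahbazi \cite{sh} treated parallel spinors with skew torsion in dimension four, including maximal developments. For analytic data and Einstein metrics, Killing spinors were studied in \cite{cd}. Initial data for twistor spinors on four-dimensional vacuum spacetimes appear in \cite{gv}. Away from the zeros, our construction is a conformally invariant form of the Killing development.

The main work is at the zeros, where the Dirac current vanishes and that method is not available. That zeros force conformal flatness on certain open sets is due to Frances \cite{fr} and Leitner \cite{le1}. Leitner \cite{le2} also described the zero set and the geometry next to it. We prove the versions of these facts that we need. The new points are the resulting conditions (a) and (b), their sufficiency, and uniqueness across the zeros. The passage to the maximal development adapts Sbierski's proof \cite{sb} of the theorem of Choquet-Bruhat and Geroch \cite{cbg}.

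Section 2 sets up the tractor description of the problem, Section 3 contains the proof of Theorem \ref{main}, and Section 4 treats Killing spinors and the examples.

\section{Relevant facts about twistor spinors and tractors}

Our Clifford convention is $X\cdot X=-g(X,X)$. Clifford multiplication is symmetric for the indefinite Hermitian form $\la\cdot,\cdot\ra_S$ on spinors. The Dirac current is defined by $g(V_\phi,X)=-\la X\cdot\phi,\phi\ra_S$. It is future causal and vanishes only where $\phi$ does \cite{bl}. If $Y\cdot\phi=0$ with $Y\neq0$ and $\phi\neq0$, then $Y$ is null and orthogonal to $V_\phi$, so the two are proportional.

\begin{Lemma}\label{det}
For data as in Theorem \ref{main}, the zeros of $\ph$ are isolated and $\psi\neq0$ at each of them. Moreover, $(g^\Sigma,W,\ph)$ determines $\psi$ and $P$.
\end{Lemma}

\begin{proof}
By \eqref{c1}, $(\ph,\psi)$ is parallel for a linear connection, so it has no zero. At a zero of $\ph$ the map $X\mapsto\nabla^E_X\ph=X\cdot\psi$ is therefore injective on $T\Sigma$. The first equation in \eqref{c1} determines $\psi$. The difference $Q$ of two choices of $P$ satisfies $Q(X)\cdot\ph=0$. Where $\ph\neq0$, either $Q=0$, or $V_\ph$ is null and, by symmetry, $Q(X)=f\,g(V_\ph,X)V_\ph$. Then \eqref{c2} gives $f=0$. By continuity $Q=0$ everywhere.
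\end{proof}

We now recall tractor calculus \cite{beg,bj} in a form which applies to $\Sigma$ and $M$ alike. Given $E$, $\nabla^E$ and $P$, let $\cT=\R\xi\oplus E\oplus\R\eta$, where $\xi,\eta$ are null, orthogonal to $E$, and $\la\xi,\eta\ra=1$. Put
\begin{equation}\label{conn}
\nabla_X=\nabla^E_X+\eta\wedge X+\xi\wedge P(X).
\end{equation}
Thus $\nabla_X\xi=X$, $\nabla_X\eta=P(X)$ and $\nabla_XY=\nabla^E_XY-g(X,Y)\eta-g(P(X),Y)\xi$. As $W$ and $P$ are symmetric, the curvature is $\cW+\xi\wedge C$, which we identify with $\Omega$. In particular $\Omega\xi=0$. The spinor bundle of $\cT$ is $S\oplus S$ with
\[
X\bullet(\phi,\psi)=(X\cdot\phi,-X\cdot\psi),\qquad \xi\bullet(\phi,\psi)=(0,-\phi),\qquad \eta\bullet(\phi,\psi)=(2\psi,0),
\]
and the induced connection is
\[
\nabla_X(\phi,\psi)=\big(\nabla^E_X\phi-X\cdot\psi,\ \nabla^E_X\psi-\tfrac12P(X)\cdot\phi\big).
\]
So \eqref{c1} says that $\Phi=(\ph,\psi)$ is parallel.

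By a \emph{structure} on a manifold $N$ we mean a bundle $\cT$ of signature $(2,n+1)$ with a $\mathrm{Spin}^+(2,n+1)$-structure, a metric connection $\nabla$ with curvature $\Omega$, an oriented null line bundle $\ell=\R\xi$ and a nonzero parallel spinor $\Phi$. We require that $\Omega\xi=0$ and that $X\mapsto\nabla_X\xi$ induces an injection $TN\to\ell^\perp/\ell$. The structure is \emph{full} if $\dim N=n+1$. Every solution of \eqref{c1} defines a structure on $\Sigma$. Every nonzero twistor spinor on $M$ defines a full structure, with $E=TM$ and $P$ the Schouten tensor. We call it the \emph{normal} structure. It is conformally invariant, so conformal spin maps preserving the spinor correspond to local isomorphisms of normal structures. By Lemma \ref{det}, the normal structure of a development restricts to the structure of the data.

\begin{Lemma}\label{full}
For a full structure on $M$ and any positive section $\xi$ of $\ell$, the metric $g=\la\nabla\xi,\nabla\xi\ra$ is Lorentzian and spin, and the first component $\phi$ of $\Phi$ is a twistor spinor.
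\end{Lemma}

\begin{proof}
Identify $TM$ with the image of $\nabla\xi$, and let $\eta$ be the null section orthogonal to $TM$ with $\la\xi,\eta\ra=1$. The pair $(\xi,\eta)$ reduces the structure group to $\mathrm{Spin}^+(1,n)$. Since $\nabla$ is metric, it has the form \eqref{conn} for a metric connection on $TM$ and some $P$. The $TM$-component of $\Omega\xi$ is the torsion of this connection, so it is the Levi-Civita connection. The first component of $\nabla\Phi=0$ is \eqref{tw}.
\end{proof}

Clifford multiplication by $\cT$ is skew for the form $\omega((\phi,\psi),(\phi',\psi'))=\la\phi,\psi'\ra_S-\la\psi,\phi'\ra_S$, which is therefore parallel. Hence
\[
\la Ab,b'\ra=-\tfrac12\,\omega\big((b\bullet b'-b'\bullet b)\bullet\Phi,\Phi\big)
\]
defines a parallel skew endomorphism $A$ of $\cT$. Being parallel, it commutes with $\Omega$. Inserting the formulas above gives, with $V=V_\phi$ and $a=-2\operatorname{Re}\la\phi,\psi\ra_S$,
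\begin{equation}\label{A}
A\xi=V+a\xi,\qquad A\eta=-2V_\psi-a\eta .
\end{equation}
At a zero of $\phi$ we get
\begin{equation}\label{Az}
A=\xi\wedge v,\qquad v=-2V_\psi\neq0 .
\end{equation}
Then $A^2=0$ if $v$ is null, and $A^2\neq0=A^3$ if $v$ is timelike. These relations hold everywhere, because $A$ is parallel.

We shall use repeatedly that a connection on $[0,1]\times N$ whose curvature vanishes on $\partial_s$ is, via parallel transport along the $s$-lines, the pullback of its restriction to $s=0$. The first assertion of the next lemma is well known in the normal case, cf.\ \cite{cap}.

\begin{Lemma}\label{flow}
Consider a full structure for which $P$ is the Schouten tensor or a constant multiple of $g$. Then $\Omega(V,\cdot)=0$. If $\Fl_s$ is the local flow of $V$, parallel transport along the orbits identifies $\Fl_s^*(\cT,\nabla,\Phi,\ell)$ with $(\cT,\nabla,\Phi,e^{sA}\ell)$.
\end{Lemma}

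\begin{proof}
From $\Omega A\xi=0$ we get $\cW(X,Y)V=0$, so $\cW(V,\cdot)=0$ by pair symmetry. If $P$ is a constant multiple of $g$, then $C=0$. In the normal case, work near a point with $V\neq0$ and rescale $\xi$ so that $a=0$. Differentiating $A\xi=V$ gives $AX=\nabla^g_XV-g(X,V)\eta-P(X,V)\xi$. Hence $V$ is Killing and $A\eta=P(V)$. Differentiating the last equation gives $(\nabla^g_XP)V=\nabla^g_{P(X)}V-P(\nabla^g_XV)$. The right side equals $(\nabla^g_VP)X$ because $\mathcal L_VP=0$. Thus $C(V,\cdot)=0$. The second assertion now follows from the pullback principle above and $\nabla_V\xi=(A-a)\xi$.
\end{proof}

Along a null geodesic with tangent $k$, the plane $\Pi=\spann(\xi,k)$ is parallel by \eqref{conn}. If $\Pi$ is $A$-invariant at one point, then $V$ is tangent to the whole geodesic. With \eqref{Az} this gives:

\begin{Lemma}\label{null}
In a full structure, $V$ is tangent to every null geodesic through a zero of $\phi$. If $v$ is null at this zero, the geodesic tangent to $v$ consists of zeros. If $A^2=0$ and $V(p)\neq0$, then $V(p)$ is null and $V$ is tangent to the geodesic with initial velocity $V(p)$.
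\end{Lemma}

\begin{proof}
In the first case $A\Pi\subset\ell$ at the zero, and in the second case $A\Pi=0$. In the third case $g(V,V)=-\la\xi,A^2\xi\ra=0$, and $\Pi=\spann(\xi,A\xi)$ is invariant.
\end{proof}

Finally, a full structure is a Cartan geometry, so curves can be \emph{rolled} \cite[Chapter 5]{sharpe}. A curve $\gamma$ starting at $p$ determines the curve of null lines in $\cT_p$ obtained by transporting $\ell_{\gamma(t)}$ back to $p$. Conversely, $\gamma$ and the parallel transport along it are recovered from this curve of lines by an ODE on the bundle of frames adapted to $\ell$. In particular, a local isomorphism with connected domain is determined by its bundle map at one point.

Suppose that a full structure extends the structure of the data over an open set $B\subset\Sigma$. Let $G(\cdot,x)$ be the curve starting at $x\in B$ which belongs to the lines spanned by
\[
\xi(t)=\xi+tT+\tfrac12t^2\eta .
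\]
Then $G$ is a diffeomorphism near $\{0\}\times B\subset\R\times B$. Pull back by $G$ and use parallel transport along the $t$-lines. The bundle, the line $\R\xi(t)$ and $\Phi$ then depend only on the data, and only the connection depends on the extension. We call the germ of this connection along $B$ the \emph{Gaussian form} of the extension. Along $B$, the section $\xi(t)$ induces the given splitting of $\cT$. So the metric and spinor which Lemma \ref{full} attaches to $\xi(t)$ induce $g^\Sigma$, $W$ and $\ph$.

\section{Proof of Theorem \ref{main}}

The proof has five steps.
\begin{enumerate}
\item Away from the zeros, we extend the structure of the data by moving $\ell$ with $e^{sA}$.
\item We derive (a) and (b) from the dynamics of $V$, and for (a) also from unique continuation.
\item Assuming (a) and (b), we extend the structure across each zero.
\item We prove local uniqueness and patch the local solutions.
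\item We construct the maximal development.
\end{enumerate}

\step{Step 1: Away from the zeros.}
Let $\Sigma_0=\{\ph\neq0\}$. Pull $(\cT,\nabla,\Phi)$ back to $\R\times\Sigma_0$, and let the null line at $(s,x)$ be spanned by $\xi_s=e^{sA}\xi(x)$. The curvature commutes with $A$, so it annihilates $\xi_s$. Moreover
\[
\nabla\xi_s=e^{sA}\big((V+a\xi)\,ds+\mathrm{Id}_{T\Sigma}\big),
\]
and the causal vector $V\in E$ is not in $T\Sigma$. We have thus obtained a full structure extending the data. Its metric for $\xi_s$ is
\begin{equation}\label{g0}
g_0=g(V,V)\,ds^2+2\,V^\flat ds+g^\Sigma,\qquad V^\flat=g(V,\cdot)|_{T\Sigma}.
\end{equation}
Conversely, take any normal structure extending the data. The map $(s,x)\mapsto\Fl_s(x)$ is a diffeomorphism near $\{0\}\times\Sigma_0$, and by Lemma \ref{flow} it pulls the structure back to the one just constructed. Hence the Gaussian form of a normal extension is unique over $\Sigma_0$.

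\step{Step 2: Necessity of (a) and (b).}
In this step $(M,g)$ is connected and globally hyperbolic, $\phi\not\equiv0$ is a twistor spinor, and we use the normal structure. The first proposition is a version of the results of \cite{fr,le1}.

\begin{Proposition}\label{cone}
If $\phi(z)=0$, then $\Omega=0$ on $J^+(z)\cup J^-(z)$.
\end{Proposition}

\begin{proof}
We treat $J^-(z)$; the other case follows by using the backward flow. Let $\nu\in\{1,2\}$ be such that $A^\nu\neq0=A^{\nu+1}$. Since $\xi$ and its first two derivatives span $\cT$, the set where $A^\nu\xi\neq0$ is dense. It suffices to consider $p\in I^-(z)$ in this set. Then $V(p)\neq0$.

The forward orbit $\gamma(s)=\Fl_s(p)$ is future causal, and it cannot leave the closed set $J^-(z)$. Indeed, an exit point would be different from $z$ and joined to $z$ by a null geodesic. By Lemma \ref{null} the orbit would continue along this geodesic, which lies in $J^-(z)$. So $\gamma$ stays in the compact set $J^+(p)\cap J^-(z)$. It is therefore defined for all $s\geq0$ and, being causal, has finite length for any Riemannian metric. Consequently $\gamma(s)$ converges, and the parallel transports $u_s:\cT_p\to\cT_{\gamma(s)}$ converge to an isomorphism.

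Let $X,Y\in T_pM$ and $X_s=d\Fl_s(X)$, $Y_s=d\Fl_s(Y)$. By Lemma \ref{flow} there are $\lambda_s>0$ with
\[
\xi(\gamma(s))=\lambda_su_se^{sA}\xi,\qquad X_s\equiv\lambda_su_se^{sA}X \pmod{\ell},\qquad \Omega(X_s,Y_s)=u_s\Omega(X,Y)u_s^{-1}.
\]
As $A^\nu\xi\neq0$, the first equation gives $\lambda_s=O(s^{-\nu})$. As $e^{sA}=O(s^\nu)$, the second shows that $d\Fl_s|_p$ is bounded and that $g(X_s,Y_s)=\lambda_s^2g(X,Y)\to0$. So a subsequence of $d\Fl_s|_p$ converges to a linear map with totally null image. In Lorentzian signature this map has rank at most one. Hence $\Omega(X_s,Y_s)\to0$ along the subsequence, and the third equation gives $\Omega(X,Y)=0$.
\end{proof}

Suppose that $x_0\in\Sigma$ is a zero with $V_\psi(x_0)$ null. For small $\epsilon>0$ the points $z_\pm=\exp^g_{x_0}(\pm\epsilon V_\psi(x_0))$ are zeros, by Lemma \ref{null}. In a convex neighborhood, the signed squared geodesic distance from $z_\pm$ to $x\in\Sigma$ equals
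\[
\mp2\epsilon\,g(V_\psi(x_0),x)+O(|x|^2).
\]
If $c$ is small and $x\in\cP$, one of these two numbers is negative. Then $x$ is timelike related to $z_+$ or $z_-$, and Proposition \ref{cone} gives (b). Condition (a) follows from the next statement.

\begin{Proposition}\label{iso}
If $\phi(z)=0$ and $V_\psi(z)$ is timelike, then $\Omega=0$ on a neighborhood of $z$ in $M$.
\end{Proposition}

\begin{proof}
Multiply $\phi$ by a constant so that $g(v,v)=-1$, and work in a small ball around $z$. By \eqref{Az}, $A^2=\la K,\cdot\ra K$ for a parallel null section $K$ with $K(z)=\xi$. Further, $A=K\wedge e$ for a unit timelike $e\perp K$ with $e(z)=v$. Put $\sigma=\la K,\xi\ra$. At $z$ we have $\sigma=0$, $d\sigma=0$ and $\operatorname{Hess}\sigma=-g$. From $\nabla A=0$ we get $\nabla e=\beta\otimes K$ for a $1$-form $\beta$, and $0=\Omega A\xi=\sigma\,d\beta\otimes K$. So $\beta$ is closed, and after adding a multiple of $K$ we may assume that $e$ is parallel.

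Where $\sigma\neq0$, use the section $\tilde\xi=\xi/|\sigma|$, with metric $\tilde g=\sigma^{-2}g$. Then $\tilde\eta=\pm K$ is parallel, so $\tilde g$ is Ricci-flat. By \eqref{conn}, the isometry $TM\cong K^\perp/K$ given by $\nabla\tilde\xi$ preserves the connections. So $e$ defines a parallel unit timelike vector field, namely the gradient of $\la e,\tilde\xi\ra$. Thus $\tilde g$ is locally the product of a line and a Ricci-flat Riemannian metric. In particular, it is real analytic in suitable charts \cite{dk}.

Near $z$, the set $N=\{\la e,\xi\ra=0\}$ is a spacelike hypersurface with $\sigma<0$ on $N^*=N\setminus\{z\}$. It is a Riemannian factor of the local product along $N^*$. We claim that $(N^*,\tilde g)$ is flat near $z$. For $n\leq3$ this follows from Ricci-flatness, so let $n\geq4$.

The bundle $\{K,e\}^\perp/K$ is smooth over all of $N$ and equals $TN^*$ over $N^*$. Choose an orthonormal frame $(E_i)$ of it which is parallel along the rays from $z$. By Proposition \ref{cone}, $\Omega$ vanishes to infinite order at $z$, and hence so does the connection form of this frame. The corresponding vector fields $e_i$ on $N^*$ satisfy $g(e_i,X)=\sigma^2\la E_i,\nabla_X\tilde\xi\ra$, so they extend smoothly to $z$. Therefore the components $R_{ijkl}=\la\Omega(e_i,e_j)E_k,E_l\ra$ of the curvature tensor $R$ of $(N^*,\tilde g)$ are smooth and vanish to infinite order at $z$.

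Ricci-flatness implies $\nabla^*\nabla R=R*R$. In our frame this expresses $\Delta_{\tilde g}R_{ijkl}$ as a linear combination of the components of $R$ and their first derivatives, with coefficients that vanish to infinite order at $z$. Put $f_{ijkl}=|\sigma|^{1-n/2}R_{ijkl}$. These functions are smooth on $N$ and vanish to infinite order at $z$. As $\tilde g|_{N^*}$ is scalar-flat, covariance of the conformal Laplacian gives
\[
|\Delta_{g|_N}f|\leq \mathrm{const}\cdot(|f|+|df|)
\]
near $z$. By Aronszajn's theorem \cite{ar}, a vector-valued function which satisfies such an inequality for a smooth Riemannian metric, and has a zero of infinite order, vanishes near that zero. This proves the claim.

In a Morse chart for $\sigma$ at $z$, the set $\{\sigma\neq0\}$ has three components. Each contains an open set on which $\tilde g$ is flat. For $\sigma>0$ this follows from Proposition \ref{cone}, and for $\sigma<0$ from the claim and the product structure. By analyticity $\Omega=0$ on all three components, hence on the whole chart.
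\end{proof}

\step{Step 3: Extension across a zero.}
Let $x_0$ be a zero at which (a) or (b) holds. Over a small ball $B$ around $x_0$, trivialize $\cT$ by parallel transport along the radial geodesics of $\Sigma$. Then $\Phi$ and $A$ are constant and $\nabla=d+\alpha$, where
\[
\alpha\Phi=0,\qquad \alpha_x(X)=\int_0^1 t\,\Omega_{tx}(x,X)\,dt .
\]
Let $\xi_0,\eta_0$ be the values of $\xi,\eta$ at $x_0$. For $w=(t,y)\in E_{x_0}=\R T\oplus T_{x_0}\Sigma$ put
\[
\Xi(w)=\xi_0+w-\tfrac12g(w,w)\eta_0 .
\]
The trivial connection and the lines $\R\Xi(w)$ form the flat full structure on $E_{x_0}$. Define $\iota:B\to E_{x_0}$ by $\ell_x=\R\Xi(\iota(x))$. Since $\alpha_{x_0}=0$, we have $\iota(x)=x+O(|x|^2)$. After shrinking $B$, we identify it via $\iota$ with a graph $t=f(y)$, where $f(0)=0$, $df(0)=0$ and $|df|\leq\frac12$.

In case (a), $\alpha=0$ near $x_0$, and the flat structure is the required extension.

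In case (b), $\alpha=0$ on $\cP$, because $\cP\cup\{x_0\}$ is star-shaped. Hence $\alpha$ vanishes to infinite order at $x_0$. Multiply $\ph$ by a constant so that $v=-(1,e_1)$ with $|e_1|=1$. Put
\[
L=\R v,\qquad \theta(w)=g(v,w),\qquad \rho(w)=|y-te_1| .
\]
The function $\rho$ is a norm on $E_{x_0}/L$, and $\rho(q)$ is comparable to the Euclidean norm $|q|$ for $q\in B$. The support of $\alpha$ is disjoint from $\cP$, so
\begin{equation}\label{supp}
|\theta(q)|\leq c_1\rho(q)^2\qquad\text{for } q\in\operatorname{supp}\alpha .
\end{equation}
The Dirac current of the flat structure is
\[
Z(w)=\theta(w)w-\tfrac12g(w,w)v,\qquad d\Xi(Z)=(A+\theta)\Xi .
\]
It is null, and its $t$-component is $\frac12\rho^2$. For $w=q+\lambda Z(q)$ a direct calculation gives
\begin{equation}\label{line}
\begin{gathered}
\Xi(w)=(1+\lambda\theta(q))\,\Xi(q)+\lambda A\Xi(q),\qquad Z(w)=(1+\lambda\theta(q))^2Z(q),\\
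\rho(w)=|1+\lambda\theta(q)|\,\rho(q),\qquad t(w)-t(q)=\tfrac12\lambda\rho(q)^2 .
\end{gathered}
\end{equation}
Let $O$ be a small neighborhood of $0$ in $E_{x_0}$. For $w\in O\setminus L$, let $\pi(w)$ be the point in which the null line $w+\R Z(w)$ meets $B$. On $O\setminus L$ we define
\begin{equation}\label{model}
\nabla=d+\pi^*\alpha .
\end{equation}

We claim that $\pi^*\alpha$ extends smoothly by zero across $L$. By the implicit function theorem, the point in which a line $w+\R k$ meets $B$ is a smooth function of $w$ and of the null vector $k=(1,k')$, where $k'$ ranges over the unit sphere. Here $k=2Z/\rho^2$. So $|\pi(w)|\leq c_2|w|$, and each derivative of $\pi$ is bounded by a negative power of $\rho(w)$.

Suppose that $q=\pi(w)$ lies in $\operatorname{supp}\alpha$ and $q\neq0$. Then $Z(q)\neq0$ is tangent to the line, by \eqref{line}, so $w=q+\lambda Z(q)$ for some $\lambda$. From \eqref{supp} and \eqref{line},
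\[
|\lambda\theta(q)|\leq2c_1|t(w)-t(q)|\leq\tfrac12
\]
if $O$ is small. Therefore
\[
\rho(\pi(w))\leq2\rho(w)\qquad\text{whenever }\pi(w)\in\operatorname{supp}\alpha ,
\]
the case $\pi(w)=0$ being trivial. Since $\alpha$ vanishes to infinite order at $0$, the chain rule shows that every derivative of $\pi^*\alpha$ is $O(\rho^m)$ for all $m$. This proves the claim.

The spinor $\Phi$ is parallel for \eqref{model}. The curvature at $w$ is the pullback of $\Omega_q$, where $q=\pi(w)$. It vanishes if $q=0$. Otherwise it annihilates $\Xi(q)$ and $A\Xi(q)$, and hence $\Xi(w)$ by \eqref{line}. At $w=0$ we have $\nabla\Xi=d\Xi$, so the injectivity condition holds after shrinking $O$. Finally, $\pi$ is the identity on $B\setminus\{0\}$. Thus \eqref{model} and the lines $\R\Xi$ form a full structure on $O$ which extends the data.

\step{Step 4: Local uniqueness and patching.}
Let $M$ carry a normal structure extending the data near a zero $x_0$. We show that its Gaussian form near $x_0$ is that of the extension from Step 3.

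If $V_\psi(x_0)$ is timelike, then $M$ is flat near $x_0$ by Proposition \ref{iso}. In a parallel trivialization, the equation $\ell_p=\R\Xi(j(p))$ defines a local isomorphism $j$ to the flat structure, and $j=\iota$ on $\Sigma$. The assertion follows.

Let $V_\psi(x_0)$ be null, so that $A^2=0$. We work in a small convex neighborhood and take $p$ so close to $x_0$ that every null geodesic through $p$ meets $\Sigma$ near $x_0$. Let $L_M$ be the geodesic through $x_0$ tangent to $v$. It is the zero set of $\phi$ near $x_0$. Indeed, by Lemma \ref{null} any zero lies on a null geodesic of zeros. This geodesic can meet $\Sigma$ only in $x_0$, and its tangent $k$ there satisfies $k\cdot\psi=0$.

For $p\notin L_M$, let $\gamma_p$ be the null geodesic tangent to $V(p)$, and let $\pi_M(p)$ be its intersection with $\Sigma$. The field $V$ is tangent to $\gamma_p$ and vanishes at no more than one of its points. So $\Omega(\dot\gamma_p,\cdot)=0$ by Lemma \ref{flow}. Trivialize $\cT_p$ by parallel transport along $\gamma_p$, followed by the trivialization of Step 3. In this trivialization $\Phi$ and $A$ are constant, and the connection is $d+\pi_M^*\alpha$.

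Define $j(p)$ by $\ell_p=\R\Xi(j(p))$. The map $j$ is smooth off $L_M$. As the transports are along short curves, $j(p)\to0$ for $p\to x_0$. Since $A\xi\neq0$ at $p$, we have $j(p)\notin L$. The plane $\Pi$ is parallel along $\gamma_p$, so it is spanned by $\Xi(j(p))$ and $A\Xi(j(p))$ and contains $\ell_{\pi_M(p)}$. By \eqref{line} this means $\pi(j(p))=\pi_M(p)$. Hence $j$ is a local isomorphism, defined off $L_M$, to the structure \eqref{model}, and it is the identity over $B\setminus\{x_0\}$.

Now let $G_M$ and $G_O$ be the maps defining the two Gaussian forms, on a small set $[-\epsilon,\epsilon]\times B'$. Since $L_M$ is a curve and $n\geq2$, the curve $G_M(\cdot,x)$ avoids $L_M$ for all $x$ in an open dense subset of $B'$. For these $x$, uniqueness of rolling gives $j\circ G_M(\cdot,x)=G_O(\cdot,x)$, compatibly with parallel transport. So the two connections agree on a dense set, and hence everywhere.

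Together with Step 1, this proves \emph{local uniqueness}: two normal structures which extend the same data are isomorphic near $\Sigma$, by an isomorphism which is the identity over $\Sigma$.

Assume now (a) and (b). By Steps 1 and 3 and Lemma \ref{full}, every point of $\Sigma$ has a neighborhood over which the data are induced by a Lorentzian metric with a twistor spinor. The normal structures of these local solutions extend the structure of the data, by Lemma \ref{det}. So their Gaussian forms agree on overlaps. As $\Sigma$ is paracompact, these germs come from one connection on a neighborhood of $\Sigma$ in $\R\times\Sigma$. Lemma \ref{full}, applied to $\xi(t)$, gives a metric and a twistor spinor inducing the data. Shrink the neighborhood so that $dt$ is timelike. Then $\Sigma$ is a closed acausal spacelike hypersurface. Its domain of dependence is open and globally hyperbolic \cite[Chapter 14]{on}, and is a development.

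\step{Step 5: The maximal development.}
We follow the scheme of \cite{sb}, with rolling in place of the exponential map. Let $M,M'$ be developments. Consider the open subsets of $M$ in which $\Sigma$ is a Cauchy hypersurface and which admit a local isomorphism to $M'$ that is the identity over $\Sigma$. Such sets exist by Step 4. Let $U$ be their union. A timelike curve from a point of such a set to $\Sigma$ stays in the set. So intersections are connected, the local isomorphisms combine to a map $F:U\to M'$, and $\Sigma$ is Cauchy in $U$. Moreover
\begin{equation}\label{past}
I^-(y)\cap J^+(\Sigma)\subset U\qquad\text{for } y\in\overline U .
\end{equation}
The map $F$ is injective. Indeed, a timelike curve from $F(p)$ to $\Sigma$ lifts completely to $U$ with initial point $p$, since an inextendible partial lift would meet $\Sigma$ too early. The lift is determined by its endpoint on $\Sigma$, and hence so is $p$.

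We claim that the graph of $F$ is closed in $M\times M'$. Suppose that $(p,p')$ is in its closure and $p\notin U$, say $p\in I^+(\Sigma)$. Let $\cC$ be the set of $r\in\partial U\cap I^+(\Sigma)$ for which $F(I^-(r)\cap J^+(\Sigma))$ is relatively compact. Then $p\in\cC$, since the set in question lies in $J^-(p'')\cap J^+(\Sigma)$ for any $p''\in I^+(p')$. Also $J^-(p)\cap\partial U\cap J^+(\Sigma)\subset\cC$.

The isomorphism $F$ extends smoothly to a neighborhood of any $r\in\cC$. To see this, fix $r_1\in I^-(r)\cap I^+(\Sigma)$ close to $r$, and let $\gamma_y:[0,1]\to M$ be the timelike geodesic from $r_1$ to a point $y$ near $r$. The curve $F\circ\gamma_r|_{[0,1)}$ is timelike and stays in a compact set. It thus has finite Riemannian length, and parallel transport along it converges. So the solution in $M'$ of the rolling ODE belonging to $\gamma_r$ stays in a compact set of frames and exists on $[0,1]$. The same then holds for $\gamma_y$ with $y$ near $r$. The endpoints and parallel transports define a smooth map $\tilde F$ with a bundle map over it. By \eqref{past} it agrees with $F$ on $U$, and by continuity it preserves the structures at the points of $\overline U$. In particular $(y,\tilde F(y))$ lies in the closure of the graph for $y\in\partial U$ near $r$, so $\cC$ is open in $\partial U$.

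By compactness there is therefore $q\in I^+(p)$ with $J^-(q)\cap\partial U\cap J^+(\Sigma)\subset\cC$. Let $\tau$ be the time separation, and let $r$ maximize $\tau(\cdot,q)$ on the compact set $(J^-(q)\cap J^+(\Sigma))\setminus U$. Then $\tau(r,q)>0$ and $r\in\partial U$, so $r\in\cC$. Choose $q_1$ close to $r$ on a maximizing geodesic from $r$ to $q$. Near $r$, the level set of $\tau(\cdot,q_1)$ through $r$ is a smooth spacelike hypersurface $\Sigma_1$. By the reverse triangle inequality its past side lies in $U$, and so $\Sigma_1\subset\overline U$.

Thus $\tilde F$ identifies the structures induced on $\Sigma_1$ and $\tilde F(\Sigma_1)$. By local uniqueness there is a local isomorphism $F_1$ which agrees with $\tilde F$ over $\Sigma_1$. We take as its domain a small neighborhood $U_1$ of $r$ in which $\Sigma_1\cap U_1$ is Cauchy. Any point of $U\cap U_1$ off $\Sigma_1$ is joined to $\Sigma_1$ by a timelike curve in $\overline U\cap U_1$, and rolling this curve gives $F_1=F$ on $U\cap U_1$. Every inextendible timelike curve in $U_1$ reaches the past side of $\Sigma_1$, which lies in $U$. So $\Sigma$ is Cauchy in $U\cup U_1$. This contradicts $r\notin U$ and proves the claim.

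Now take a set of representatives of all developments and glue them along the maps $F$. By maximality of the sets $U$, this is an equivalence relation. The quotient is Hausdorff, since the graphs are closed. It carries a normal structure. It is second countable, because its bundle of adapted frames is parallelized by the Cartan connection, and a connected manifold with a Riemannian metric is second countable. Every inextendible timelike curve meets one of the developments and therefore meets $\Sigma$. It does so only once, because it can cross $\Sigma$ only from the union of the sets $I^-(\Sigma)$ to the disjoint union of the sets $I^+(\Sigma)$.

Choosing a metric in the conformal class which induces $g^\Sigma$ and $W$, we obtain a development into which all others embed. Two such developments embed into each other, and the compositions are the identity, since they are so over $\Sigma$. Theorem \ref{main} is proved. \hfill$\Box$

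\section{Special cases}

For Killing spinors one wants the metric itself and not only its conformal class. For imaginary $\mu$, including $\mu=0$, the metric below is the Killing development of \cite{agk,hz}.

\begin{mcor}\label{kill}
Let $\Sigma$ be connected, let $\mu\in\R\cup i\R$, and let $\ph\not\equiv0$ satisfy $\nabla^E_X\ph=\mu X\cdot\ph$ for all $X\in T\Sigma$. Define $A$ using $\psi=\mu\ph$ and $P(X)=2\mu^2X$, and put
\[
\sigma(s,x)=\la\eta-2\mu^2\xi,\,e^{sA}\xi\ra .
\]
Let $M_\mu$ be the domain of dependence of $\Sigma$ in $\{\sigma>0\}\subset\R\times\Sigma$ for the metric $\sigma^{-2}g_0$, with $g_0$ as in \eqref{g0}. Then $M_\mu$ is a development with $\nabla_X\phi=\mu X\cdot\phi$, and every such development embeds isometrically into $M_\mu$. If $\mu\in i\R$, then $\sigma=1$. If in addition $\Sigma$ is compact, then $M_\mu=\R\times\Sigma$.
\end{mcor}

\begin{proof}
The spinor $\ph$ has no zeros and \eqref{c1} holds. This is all that the construction in Step 1 uses. The section $K_\mu=\eta-2\mu^2\xi$ is parallel and satisfies $K_\mu\bullet\Phi=2\mu\Phi$. Both properties persist on $\R\times\Sigma$. For the section $\tilde\xi=\xi_s/\sigma$ we have $\la K_\mu,\tilde\xi\ra=1$, so $K_\mu$ is orthogonal to $\nabla\tilde\xi$ and $K_\mu=\tilde\eta-2\mu^2\tilde\xi$. Along $\Sigma$ this shows that the splitting is the given one, so the data are induced. The equation $K_\mu\bullet\Phi=2\mu\Phi$ now reads $\psi=\mu\phi$. As $ds$ is timelike, $\Sigma$ is acausal and $M_\mu$ is a development.

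Given another such development, use on it the structure with $P=2\mu^2g$. Each maximal orbit of the nowhere vanishing field $V$ is an inextendible causal curve, and so meets $\Sigma$ exactly once. By Lemma \ref{flow}, the flow identifies the development with an open part of the structure on $\R\times\Sigma$. The condition $\la K_\mu,\xi\ra=1$ shows that its metric is $\sigma^{-2}g_0$. Since $\Sigma$ is Cauchy, the image lies in $M_\mu$.

If $\mu\in i\R$, then \eqref{A} gives $a=0$ and $AK_\mu=-2(|\mu|^2+\mu^2)V=0$, so $\sigma=1$. For compact $\Sigma$, causal curves of $g_0$ parametrized by $s$ have bounded speed in $\Sigma$. So $\Sigma$ is Cauchy in $\R\times\Sigma$.
\end{proof}

\begin{re}\label{gauge}
We have $\nabla^E_X\ph=\nabla^\Sigma_X\ph+\frac12T\cdot W(X)\cdot\ph$, and $iT\cdot X\cdot{}$ is Clifford multiplication on $\Sigma$. So for $\mu=0$ the hypothesis of Corollary \ref{kill} is the imaginary generalized Killing equation. The algebraic constraint of \cite{li} is not needed; it only says that $V$ is null. Let $h=-\lambda^2dt^2+h_t$ be a background metric as in \cite{li}. The wave map equation for $F:M_0\to(\R\times\Sigma,h)$, with $F|_\Sigma=\mathrm{id}$ and $dF(T)=\lambda^{-1}\partial_t$, is a semilinear wave equation. It has a unique solution near $\Sigma$, and this is a diffeomorphism there. The metric $F_*g$ satisfies the gauge conditions of \cite[Theorem 1]{li}. Conversely, for any metric $g_h$ satisfying those conditions, the identity is a wave map to $h$ with these initial values. So the uniqueness of $g_h$ follows as well.
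\end{re}

\begin{bsp}\label{pp}
Let $H\geq0$ be a Schwartz function on $\R^n$, and write $u=t-y_1$ and $y'=(y_2,\dots,y_n)$. The pp-wave
\[
g_H=-dt^2+|dy|^2+H(u,y')\,du^2
\]
has a null parallel spinor. It is constant in the orthonormal frame obtained from the standard one by applying $\mathrm{Id}-\frac12H\,du\otimes du^\sharp$. Let $\Theta$ be the conformal factor which embeds Minkowski space into $\R\times S^n$ and maps $\{t=0\}$ onto $S^n\setminus\{\infty\}$. For $H=0$ the spinor extends to a twistor spinor which vanishes at $\infty$, with $V_\psi$ null.

In the chart $x=y/|y|^2$, the data induced by $\Theta^2g_H$ on $\{t=0\}$, including $\psi$ and $P$, differ from those for $H=0$ by terms vanishing to infinite order at $x=0$. They thus extend to a smooth solution of the constraints on $S^n$, and $\Omega$ vanishes to infinite order at $\infty$. The spatial part of $V_\psi(\infty)$ points along the $x_1$-axis. Up to a change of $c$, the set in (b) is therefore
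\[
\{|x|^2<c|x_1|\}=\{|y_1|>1/c\}.
\]
By Lemma \ref{flow}, $\Omega$ vanishes there if and only if the Weyl and Cotton tensors of $g_H$ vanish for $|u|>1/c$. This forces the trace-free Hessian of $H(u,\cdot)$ to vanish if $n\geq3$, and its third derivative if $n=2$. So $H(u,\cdot)$ is a polynomial, and hence zero.

We conclude that \emph{these data have a development if and only if $H(u,\cdot)=0$ for all large $|u|$}. For $H=e^{-u^2-|y'|^2}$ there is none, not even for a small ball around $\infty$. For $H=\chi(u)e^{-|y'|^2}$ with $0\not\equiv\chi\in C_c^\infty(\R)$ there is one, and it is not conformally flat on any neighborhood of the zero $\infty$.
\end{bsp}

\begin{bsp}\label{eh}
Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left-invariant coframe of $S^3$. On the unit ball in $\R^4$, the metric
\[
g^\Sigma=\frac{dr^2}{1-r^4}+r^2\big(\sigma_1^2+\sigma_2^2+(1-r^4)\sigma_3^2\big)
\]
is real analytic, and $g_{EH}=r^{-4}g^\Sigma$ is the Eguchi--Hanson metric \cite{kr,le1}. The product $-dt^2+g_{EH}$ has a parallel spinor with timelike Dirac current. Consider the data induced on $\{t=0\}$ by $r^4(-dt^2+g_{EH})$. Here $W=0$ and $P$ is the Schouten tensor of $g^\Sigma$. So the connection \eqref{conn} is analytic on the whole ball, and the parallel section $\Phi$ extends analytically to the origin.

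The norm of $\ph$ is a constant multiple of $r$, so the origin is a zero. It is of type (a), because $A^2\neq0$. The Weyl tensor of $g_{EH}$ vanishes nowhere. Hence these real analytic data have no smooth development.
\end{bsp}

\begin{re}
Leitner \cite{le1} extended the data of Example \ref{eh} to a Lorentzian $C^1$-metric with a twistor spinor having an isolated zero, and asked whether the conformal class contains a more regular metric. By Proposition \ref{iso} it contains no smooth one. We have not determined the best finite regularity of a development when (a) or (b) fails.
\end{re}

\end{document}
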